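# THE LIGHT $U$ BOSON AND THE MASS OF THE NEXT NEW PARTICLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** A very light gauge boson $U$ with an axial coupling to a fermion $f$ interacts like a Goldstone boson of decay constant $F_f=m_U/|g_L-g_R|$. We show that another new particle must then exist, with a mass at most of order $F_f\ln(v/m_f)$ or of order the electroweak scale $v$. This holds at tree level in every renormalisable $U(1)$ extension of the Standard Model with a stable vacuum formed by doublets and singlets, whatever the number of fields and their charges. The best known unitarity bound involves the power $3/2$ of a logarithm. Explicit models show that our power 1 is optimal, as is the leading coefficient of the Yukawa coupling in the bound.

## 1. The light $U$ boson and its axial couplings

Suppose that a very light neutral gauge boson with axial couplings is discovered. Could it be the only new particle within reach? How heavy can the others be, if their number and charges are unrestricted? And does a heavy spectrum guarantee that the $U$ is nearly invisible?

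Fayet showed that such a boson does not decouple when its gauge coupling $g''$ tends to zero [1,2]. Its longitudinal state takes over the interactions of the Goldstone boson that it has absorbed. For a fermion $f$ with chiral couplings $g_L$ and $g_R$, the resulting pseudoscalar coupling is $m_f/F_f$, where

$$F_f=\frac{m_U}{|g_L-g_R|}\ . \tag{1}$$

In the discussion of Ref. [1], this is comparable to the scale $F$ at which the extra $U(1)$ is broken. A large singlet expectation value then makes the $U$ invisible. With large ratios of charges, however, $F_f$ can be much smaller than $F$. The relation between the measurable quantity $F_f$ and the spectrum is then no longer evident.

The known model-independent results come from unitarity. Two-body scattering gives a scale of order $F_f^2/m_f$ [3,4]. Processes with many longitudinal bosons are more restrictive [5,6]. Following Craig, Garcia Garcia and Kribs [6], Ekhterachian, Hook, Kumar and Tsai [7] found that perturbation theory fails at the energy

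$$\Lambda\simeq\frac{4\pi}{\sqrt{27}}\ F_f\ \ln^{3/2}\frac{F_f}{m_f}\ . \tag{2}$$

This behaviour is still the one used in recent work [8]. Ref. [7] also studied a model with one Higgs singlet and a non-renormalisable mass operator. Its scalar can be much heavier than $4\pi F_f$, but does not reach (2). A related exponential suppression of fermion masses was noticed in particular axion models [9].

We shall treat arbitrary renormalisable field contents, and bound the mass of an actual particle. Let $y$ and $\lambda$ measure the largest Yukawa and quartic couplings, and let $v\simeq246$ GeV. Unless a new particle already lies near the electroweak scale, there is one with

$$M\ \le\ \big(1+o(1)\big)\,\big(y+3\sqrt\lambda\big)\ F_f\ \ln\frac{yv}{m_f}\ , \tag{3}$$

where $o(1)$ tends to zero as the logarithm grows. Section 2 gives a version with all constants explicit.

The method is to continue a gauge transformation to imaginary values of its parameter. This idea is due to Combes and Thomas [10], who used it for the decay of wave functions. We also use Kato's parallel transport of a spectral subspace [11]. Analyticity in field space has been related to unitarity cutoffs in Ref. [12].

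## 2. A bound valid for any field content

### 2.1 The framework

The gauge group is $SU(3)\times SU(2)\times U(1)_Y\times U(1)_X$. There are finitely many scalars and fermions, with renormalisable interactions. All masses and couplings are taken at tree level.

Let $\phi$ be the vector of real, canonically normalised, neutral and colourless scalar fields. We assume that the vacuum $\phi_0$ is an absolute minimum of the potential, and set $V(\phi_0)=0$. We consider the fermions of one given colour and electric charge, with mass terms

$$-\,\overline{\psi}_L\,\mathcal M(\phi)\,\psi_R+\text{h.c.},\qquad \mathcal M(\phi)=\mathcal M_0+Y(\phi),$$

where $Y$ is linear. For Majorana masses, $\psi_L$ is the conjugate of $\psi_R$ and a factor $1/2$ is understood.

Writing $V_4$ for the quartic part of $V$, we choose $\lambda,y>0$ such that, for all real $\phi$,

$$V_4(\phi)\le\frac\lambda4\,|\phi|^4,\qquad \|Y(\phi)\|\le y\,|\phi| . \tag{4}$$

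Matrix norms are operator norms. There is no further restriction on mass parameters, cubic couplings or charges.

Let $Z$ be the real antisymmetric matrix generating $2T_3$ on the scalars. For $m_U\ll m_Z$, the $U$ couples to the combination $T$ of $X$ and $Z$ which satisfies

$$T\phi_0\cdot Z\phi_0=0,\qquad |T\phi_0|=1 . \tag{5}$$

We work in this limit, as in the equivalence theorem of Ref. [1]. On the fermions, $T$ acts through Hermitian matrices $Q_{L,R}$, and gauge invariance reads

$$\mathcal M(e^{sT}\phi)=e^{isQ_L}\,\mathcal M(\phi)\,e^{-isQ_R}. \tag{6}$$

The same relation holds for $Z$, with matrices $Z_{L,R}$ commuting with $Q_{L,R}$.

Put $\mathcal M=\mathcal M(\phi_0)$. Let $P_{L,R}$ project on the light mass eigenstates, in practice the known fermions, whose masses are at most $\bar m$. Their mass matrix and their couplings to the $U$ are

$$m=P_L\mathcal MP_R,\qquad A_{L,R}=P_{L,R}\,Q_{L,R}\,P_{L,R}=\frac{g_{L,R}}{m_U}\ .$$

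These definitions include all mixing with heavy fermions. We define similarly $z_{L,R}=P_{L,R}Z_{L,R}P_{L,R}$ and

$$m^Z=z_Lm-mz_R .$$

In the mass basis the diagonal entries of $m^Z$ are $a_fm_f$. Here $a_f$ is the axial coupling of $f$ to the $Z$ boson, equal to $\pm1$ for a Dirac fermion with standard weak interactions.

The *physical* neutral scalars are those orthogonal to $T\phi_0$ and $Z\phi_0$.

### 2.2 The result

**Theorem.** *Let $M\ge15\,\bar m$, and let all the heavy fermions of the sector have masses at least $M$. Assume one of the following.*

*(a) All physical neutral scalars have masses at least $M$.*

*(b) All but one of them have masses at least $M$, only doublets and singlets have expectation values, and $M\ge4\sqrt{2\lambda}\,v$.*

*Set $C=3y+4\sqrt\lambda$. Then, for real $|\tau|\le M/C$,*

$$\big\|e^{\tau A_L}\,m\,e^{-\tau A_R}\big\|\le18\,M . \tag{7}$$

*In case (b) one also has*

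$$\big\|e^{\tau A_L}\,m^Z\,e^{-\tau A_R}\big\|\le e^{10}\,y\,v . \tag{8}$$

*Moreover, for every $\delta>0$ there is a number $K$, depending only on $\delta$, such that the same statements hold with $C=(1+\delta)(y+3\sqrt\lambda)$ and with $K$ in place of $15$, $18$ and $e^{10}$.*

In bases which diagonalise $g_L$ and $g_R$, inequality (7) gives

$$|m_{ij}|\ \le\ 18\,M\,\exp\Big(-\frac MC\,\frac{|g_{Li}-g_{Rj}|}{m_U}\Big). \tag{9}$$

The exponential suppression familiar from Froggatt–Nielsen models [13] is therefore unavoidable. This form applies to any flavour structure, for instance to neutrino masses when $L_\mu-L_\tau$ is gauged.

Now let $M_{\rm new}$ be the smaller of two masses: that of the second-lightest physical neutral scalar, and that of the lightest new fermion with the colour and charge of $f$. Only one Higgs boson is known, so some new particle has mass at most $M_{\rm new}$. For flavour-diagonal $U$ couplings, (8) with $M=M_{\rm new}$ gives

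$$\boxed{\ M_{\rm new}\le\max\Big\{15\,\bar m,\ \ 4\sqrt{2\lambda}\,v,\ \ (3y+4\sqrt\lambda)\,F_f\Big[\ln\frac{yv}{|a_f|m_f}+10\Big]\Big\}\ } \tag{10}$$

The last part of the theorem gives (3) in the same way. Case (a) is useful when $F_f\ll v$, since it can force a new particle below the Higgs boson mass.

The proof occupies the next two sections.

## 3. The Higgs fields under an imaginary gauge transformation

### 3.1 What vacuum stability implies

Let $\mathcal H$ be the scalar mass-squared matrix, and write $\|\chi\|_{\mathcal H}^2=\chi\cdot\mathcal H\chi$. Suppose that $V$ and its gradient vanish at a complex point $\phi_0+\xi+i\eta$, with $\xi,\eta$ real. We claim that

$$\|\xi\|_{\mathcal H}\le\sqrt{\lambda/2}\ \big(|\xi|^2+|\eta|^2\big). \tag{11}$$

The real polynomial $b\mapsto V(\phi_0+\xi+b\eta)$ has degree at most four and double roots at $b=\pm i$. It therefore equals $V_4(\eta)(1+b^2)^2$. In particular,

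$$V(\phi_0+\xi)=V_4(\eta).$$

Next write $V(\phi_0+b\xi)=b^2(\alpha_2+\alpha_3b+\alpha_4b^2)$, with $\alpha_2=\frac12\|\xi\|^2_{\mathcal H}$ and $\alpha_4=V_4(\xi)$. This is non-negative for all real $b$, so $\alpha_3^2\le4\alpha_2\alpha_4$. Hence

$$V_4(\eta)=\alpha_2+\alpha_3+\alpha_4\ge\big(\sqrt{\alpha_2}-\sqrt{\alpha_4}\big)^2 .$$

Thus $\sqrt{\alpha_2}\le\sqrt{V_4(\xi)}+\sqrt{V_4(\eta)}$, and (4) gives (11).

### 3.2 The continued vacuum

The potential and its gradient vanish at $e^{sT}\phi_0$ for real $s$. By analyticity they vanish for all complex $s$.

Decompose $\phi_0=\sum_k\phi_k$ along the joint eigenspaces of the commuting symmetric matrices $T^2$, $TZ$ and $Z^2$. Write $T^2\phi_k=-\omega_k^2\phi_k$ and $v_k=|\phi_k|$, so that $\sum\omega_k^2v_k^2=1$. For real $\tau$ we have $e^{-i\tau T}\phi_0=\phi_0+\xi+i\eta$, with

$$\xi=\sum_k(\cosh\omega_k\tau-1)\,\phi_k,\qquad \eta=-\sum_k\frac{\sinh\omega_k\tau}{\omega_k}\,T\phi_k . \tag{12}$$

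An even function of $(T,Z)$ is a symmetric matrix commuting with $T$ and $Z$. It therefore maps $\phi_0$ to a physical vector. In particular $\xi$ is physical.

With $c=\cosh x-1$, we shall use

$$2c\le x^2+\frac{c^2}3,\qquad c\le\frac{x^2}2+\frac{|x|\,c}{\sqrt{12}}\ . \tag{13}$$

The first inequality follows term by term from $c^2=\sum_{n\ge2}(2^{2n-1}-2)\,x^{2n}/(2n)!$. The second is trivial for $|x|\ge\sqrt{12}$. For smaller $|x|$ it follows from $c\le x^2/2+x^2c/12$, which also holds term by term.

Since $\sinh^2x=c^2+2c$, the first inequality gives

$$|\eta|^2\le\tau^2+\tfrac43|\xi|^2 . \tag{14}$$

Define

$$R_0=\frac M{\sqrt{2\lambda}},\qquad R=\frac45R_0,\qquad\tau_*=\sqrt{\frac37}\,R,\qquad p=\frac{\tau^2+\frac73|\xi|^2}{2R_0}\ .$$

By (11) and (14), $\|\xi\|_{\mathcal H}\le Mp$. The estimate we need is

$$|\xi|\le\tfrac54\,p\qquad\text{for }0\le\tau\le\tau_* . \tag{15}$$

In case (a) it is immediate, because $M|\xi|\le\|\xi\|_{\mathcal H}$.

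### 3.3 Allowing for the ordinary Higgs boson

In case (b), let $u=-Z^2\phi_0$ be the doublet part of the vacuum. Then $|u|=v$. Put $\hat u=u/v$ and $\varepsilon=v/R_0\le1/4$. For a physical vector $\chi$, let $\chi_\perp$ be its part orthogonal to the lightest physical scalar, so that $M|\chi_\perp|\le\|\chi\|_{\mathcal H}$.

Let $S$ be any real combination of $T$ and $Z$. Applying (11) to $e^{-i\tau S}\phi_0$ and letting $\tau\to0$ gives

$$\|S^2\phi_0\|_{\mathcal H}\le\sqrt{2\lambda}\,|S\phi_0|^2. \tag{16}$$

For $S=Z$ this shows that $\sin\gamma\equiv|\hat u_\perp|\le\varepsilon$. The component $\chi_h$ of $\chi$ along the light scalar obeys $|\chi_h|\cos\gamma\le|\chi\cdot\hat u|+|\chi_\perp|\sin\gamma$. Consequently

$$(1-\varepsilon^2)\,|\chi|^2\le|\chi_\perp|^2+2\varepsilon\,|\chi_\perp|\,|\chi\cdot\hat u|+(\chi\cdot\hat u)^2 . \tag{17}$$

Now take $S_\pm=vT\pm Z$ in (16). Since $S_+^2-S_-^2=4vTZ$, we find $|(TZ\phi_0)_\perp|\le\varepsilon$. Also $TZ\phi_0\cdot u=-T\phi_0\cdot Z\phi_0=0$. Inequality (17) then yields

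$$\sum_{\rm doublets}\omega_k^2v_k^2=|TZ\phi_0|^2\le\tfrac{16}{15}\,\varepsilon^2 . \tag{18}$$

The second inequality (13), together with (18) and the Cauchy–Schwarz inequality, gives for $\tau\le\tau_*$

$$0\le\xi\cdot\hat u=\frac1v\sum_{\rm doublets}v_k^2(\cosh\omega_k\tau-1)\le\frac{16\varepsilon}{15}\,\frac{\tau^2}{2R_0}+\sqrt{\frac4{45}}\,\frac{\tau}{R_0}\,|\xi|\le\frac4{15}\,p+0.16\,|\xi| .$$

If (15) failed, we would have $|\xi_\perp|\le p<\frac45|\xi|$ and $\xi\cdot\hat u<\frac38|\xi|$. Then (17) would require $\frac{15}{16}\le\frac{16}{25}+\frac3{20}+\frac9{64}$, which is false. This proves (15) in case (b).

### 3.4 How far can the vacuum be continued?

Inequality (15) reads $2R|\xi|\le\tau^2+\frac73|\xi|^2$. For $\tau<\tau_*$ it excludes the value $|\xi|=3R/7$. Since $\xi$ is continuous and vanishes at $\tau=0$,

$$|\xi(\tau_*)|\le\frac{3R}7=\frac{\tau_*^2}R\ . \tag{19}$$

Each component of $\xi/\tau^2$ increases with $\tau$, so $|\xi|\le\tau^2/R$ on $[0,\tau_*]$. Numerically, $1/R<1.77\sqrt\lambda/M$ and $\tau_*>0.37\,M/\sqrt\lambda$. With (14) we obtain

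$$|\xi|+|\eta|\le\tau+1.44\,\frac{\tau^2}R\le\tau\Big(1+\frac{3\sqrt\lambda\,\tau}M\Big)\qquad\text{for }0\le\tau\le\frac M{3\sqrt\lambda}\ . \tag{20}$$

We also need the length of the path. For $\tau\le\tau_*/\sqrt2$,

$$\omega\sinh\omega\tau\le\frac{2\tau}{\tau_*^2}\,(\cosh\omega\tau_*-1),$$

as follows term by term from $n+1\le2^n$. Thus $|\xi'|\le2\tau/R$, a prime denoting $d/d\tau$. By (12), $|\eta'|^2=1+|\xi'|^2$. Therefore

$$\ell(\tau)\equiv\int_0^\tau\big(|\xi'|+|\eta'|\big)\le\tau+\frac{2\tau^2}R\le\tau\Big(1+\frac{4\sqrt\lambda\,\tau}M\Big)\qquad\text{for }0\le\tau\le\frac M{4\sqrt\lambda}\ . \tag{21}$$

### 3.5 The doublets remain at the electroweak scale

For (8) we need one more fact in case (b):

$$d(\tau)\equiv\Big(\sum_{\rm doublets}v_k^2\cosh^2\omega_k\tau\Big)^{1/2}\le36\,v\qquad\text{for }0\le\tau\le\tau_* . \tag{22}$$

Use units with $R_0=1$, so that $v=\varepsilon$ and $3R/7=12/35$. If $\varepsilon\ge1/100$, then (19) already gives $d\le v+12/35\le36v$.

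Otherwise define $\beta_*>0$ by $\varepsilon\cosh\beta_*=1/100$. Consider $e^{-i(\tau T+\beta Z)}\phi_0$ on the rectangle $0\le\tau\le\tau_*$, $|\beta|\le\beta_*$, and again call its displacement $\xi+i\eta$. Choose the signs of the doublet $\omega_k$ so that $T\phi_k=\omega_kZ\phi_k$. The doublet components of $\xi$ and $\eta$ then have magnitudes $v_k[\cosh(\omega_k\tau+\beta)-1]$ and $v_k|\sinh(\omega_k\tau+\beta)|$.

Suppose that $|\xi|=12/35$ at some point of the rectangle. The terms with $|\omega_k\tau|\le2$ contribute at most $\varepsilon e^2\cosh\beta_*<0.074$ to $\xi\cdot\hat u$. By (18) and Cauchy–Schwarz, the others contribute at most $\frac12\tau_*\sqrt{16/15}\,|\xi|<0.093$. So $0\le\xi\cdot\hat u<0.17$.

Applying (13) to the singlets only gives $|\eta|^2\le\tau^2+\frac43|\xi|^2+2\varepsilon\,\xi\cdot\hat u$. Then (11) gives $|\xi_\perp|<0.276$. The right side of (17) is now below $0.107$, while its left side exceeds $0.117$. This is a contradiction.

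By continuity, $|\xi|<12/35$ on the whole rectangle. Averaging the points $\beta=\pm\beta_*$ gives $d(\tau)\cosh\beta_*\le12/35+\varepsilon<0.36$, which is (22).

## 4. The fermion masses

### 4.1 The bound with explicit constants

Introduce the Hermitian matrices

$$D=\begin{pmatrix}0&\mathcal M\\ \mathcal M^\dagger&0\end{pmatrix},\qquad Q=Q_L\oplus Q_R,\qquad P=P_L\oplus P_R,\qquad A=PQP .$$

The projector $P$ selects the eigenvalues of $D$ in $[-\bar m,\bar m]$. All other eigenvalues have modulus at least $M$. Put

$$D_\tau=e^{\tau Q}De^{-\tau Q},\qquad P_\tau=e^{\tau Q}Pe^{-\tau Q}.$$

By (6), the upper right block of $D_{\pm\tau}$ is $\mathcal M+Y(\xi)\pm iY(\eta)$. Since $D_\tau^\dagger=D_{-\tau}$,

$$\|D_\tau-D\|\le y\,(|\xi|+|\eta|)\le y\ell,\qquad\|D_\tau'\|\le y\ell' . \tag{23}$$

Let $\tau_0=M/(3y+4\sqrt\lambda)$ and $\theta=4\sqrt\lambda\,\tau_0/M$. Then (21) gives $y\ell(\tau_0)\le\frac M3(1-\theta)(1+\theta)$. Thus $\sigma(\tau)\equiv y\ell(\tau)/M$ is at most $1/3$ on $[0,\tau_0]$.

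The circle $|z|=8M/15$ lies at distance at least $7M/15$ from the spectrum of $D$. On this circle,

$$\|(z-D_\tau)^{-1}\|\le\frac1{M\,(7/15-\sigma)}\ .$$

Differentiating $P_\tau=\frac1{2\pi i}\oint(z-D_\tau)^{-1}dz$, we find

$$\|P_\tau'\|\le\frac{(8/15)\,\sigma'}{(7/15-\sigma)^2},\qquad 2\int_0^\tau\|P'\|\le b(\sigma)\equiv\frac{16}{7-15\sigma}-\frac{16}7\le\frac{40}7\ . \tag{24}$$

We now pass from the full charges $Q$ to the measurable couplings $A$. Define

$$W_\tau=e^{\tau Q}Pe^{-\tau A},\qquad\widetilde W_\tau=e^{\tau A}Pe^{-\tau Q}.$$

The identities $[Q,P]P=QP-A$ and $P[Q,P]=A-PQ$ give $W_\tau'=P_\tau'W_\tau$ and $\widetilde W_\tau'=\widetilde W_\tau P_\tau'$. By Grönwall's inequality,

$$\|W_\tau\|\,\|\widetilde W_\tau\|\le\exp\Big(2\int_0^\tau\|P'\|\Big). \tag{25}$$

Let $\mu_\tau=e^{\tau A}PDP\,e^{-\tau A}$. Because $P$ commutes with $D$,

$$\mu_\tau'=e^{\tau A}P[Q,D]P\,e^{-\tau A}=\widetilde W_\tau D_\tau'W_\tau .$$

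The function $b$ is convex and vanishes at zero, so $b(\sigma)\le120\sigma/7$ on $[0,1/3]$. Hence

$$\|\mu_\tau\|\le\bar m+M\int_0^{1/3}e^{b(\sigma)}d\sigma\le M\Big[\frac1{15}+\frac7{120}\big(e^{40/7}-1\big)\Big]<18\,M .$$

The two blocks of $\mu_\tau$ give (7) for the two signs of $\tau$.

For (8), let $Z_F=Z_L\oplus Z_R$. By invariance under $Z$, the matrix $i[Z_F,D_\tau]$ is the Yukawa part of $D$ evaluated on $Z(\phi_0+\xi+i\eta)$. The real and imaginary parts of this vector have lengths at most $d(\tau)$. So (22) gives $\|[Z_F,D_\tau]\|\le72\,yv$. Finally,

$$e^{\tau A}P[Z_F,D]P\,e^{-\tau A}=\widetilde W_\tau\,[Z_F,D_\tau]\,W_\tau , \tag{26}$$

and the upper right block of $P[Z_F,D]P$ is $m^Z$. Since $72\,e^{40/7}<e^{10}$, this proves (8).

### 4.2 The best coefficient of the Yukawa coupling

To prove the last part of the theorem, set

$$a=\frac1{1+\delta},\qquad\tau_1=\frac M{y+3\sqrt\lambda},\qquad\tau_0=a\tau_1,\qquad\kappa=\frac9{1-a},\qquad\rho=\frac{(1-a)^2}{36}\ .$$

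By (20), $y(|\xi|+|\eta|)\le M$ at $\tau_1$. The magnitudes of the components in (12) are convex, increasing, and zero at the origin. On $[0,\tau_0]$ we therefore have

$$y(|\xi|+|\eta|)\le aM,\qquad\|D_\tau'\|\le\frac M{\tau_1-\tau_0}=\frac M{\delta\,\tau_0}\ . \tag{27}$$

Let $J_\tau=D_\tau P_\tau$ be the light part of $D_\tau$, and note that $J_{-\tau}=J_\tau^\dagger$. We first assume $\|J_\tau\|\le\rho M$, and remove this assumption at the end.

*The projector is bounded.* Let $G_\pm$ be the upper right blocks of $D_{\pm\tau}-J_{\pm\tau}$. Their rank is the number of heavy states. The right-handed block of $P_\tau$ has range $\ker G_+$ and kernel $(\ker G_-)^\perp$.

The map $B=(1-P_L)(\mathcal M+Y(\xi))$, with values in the heavy left-handed space, has singular values at least $M-y|\xi|$. Thus

$$B_\pm\equiv(BB^\dagger)^{-1/2}(1-P_L)\,G_\pm=O\pm i\Gamma+E_\pm ,$$

where $OO^\dagger=1$, $\ \|\Gamma\|\le y|\eta|/(M-y|\xi|)\le a$, and $\|E_\pm\|\le(1-a)/36$.

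Apart from terms containing $E_\pm$, the Hermitian part of $B_+B_-^\dagger$ is $1-\Gamma\Gamma^\dagger$. Those terms have norm at most $5(1-a)/36$, so the full Hermitian part is at least $(1-a)/2$. In particular $B_\pm$ are surjective and have the same kernels as $G_\pm$. The right-handed block of $1-P_\tau$ is then

$$B_-^\dagger(B_+B_-^\dagger)^{-1}B_+ ,$$

of norm at most $8/(1-a)$. The left-handed block is treated by exchanging $\mathcal M$ and $\mathcal M^\dagger$. Hence $\|P_\tau\|$ and $\|1-P_\tau\|$ are at most $\kappa$.

*Its derivative is bounded.* The matrix $D_\tau-J_\tau$ has the same rank as $D(1-P)$, and lies within $(a+\rho)M$ of $D$. Its non-zero singular values are therefore at least $(1-a-\rho)M$. Its kernel is the range of $P_\tau$. A vector $\psi$ in the range of $1-P_\tau$ is at distance at least $|\psi|/\kappa$ from this kernel, so

$$|D_\tau\psi|\ge\frac{(1-a-\rho)M}\kappa\,|\psi|\ge3\rho M\,|\psi| .$$

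On the range of $P_\tau$ we have instead $|D_\tau\psi|\le\rho M|\psi|$. The resolvent on the circle $|z|=2\rho M$ thus has norm at most $2\kappa/(\rho M)$. The contour formula and (27) give

$$\|P_\tau'\|\le\frac{k_1}{\tau_0},\qquad k_1=\frac{8\kappa^2}{\rho\,\delta}\ . \tag{28}$$

Since $J_\tau'=P_\tau'J_\tau+P_\tau D_\tau'P_\tau+J_\tau P_\tau'$, we also get $\|J_\tau'\|\le k_2M/\tau_0$, with $k_2=2\rho k_1+\kappa^2/\delta$.

*The assumption cannot fail.* Take $M/\bar m>e^{k_2/\rho}/\rho$, so that $\|J_0\|\le\bar m<\rho M$. If $J_0=0$ then $J_\tau=0$ for all $\tau$. Otherwise $\ln\|J_\tau\|$ is convex by the three-lines theorem, because $\|e^{zQ}J_0e^{-zQ}\|$ depends only on $\mathrm{Re}\,z$. If $\|J_\tau\|$ first reached $\rho M$ at some $\tau\le\tau_0$, convexity would give

$$\ln\frac{\rho M}{\bar m}\le\tau\,\frac{\|J_\tau'\|}{\|J_\tau\|}\le\frac{k_2}\rho\ ,$$

a contradiction.

So (28) holds throughout $[0,\tau_0]$, and the product in (25) is at most $e^{2k_1}$. The identities $\mu_\tau=\widetilde W_\tau J_\tau W_\tau$ and (26) now give (7) and (8), with constants depending only on $\delta$. This completes the proof of the theorem.

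## 5. Can the logarithm be removed?

Two classical constructions show that it cannot. In both, $f_L$ has $X$ charge zero, $f_R$ has a large charge of magnitude $N$, and a singlet $\varphi=\varphi_1+i\varphi_2$ of unit charge has an expectation value $w\gg v$. Taking $f$ to be a Dirac neutrino, one additional massless singlet with charge opposite to that of $f_R$ cancels the anomalies.

### 5.1 A chain of fermions

Following Ref. [13], take $N$ vector-like singlets $E_k$ and the mass terms

$$y\,H\,\bar f_LE_{1R}+\sum_{k=1}^N\bar E_{kL}\,\big(M_0E_{kR}+y\,\varphi\,E_{k+1,R}\big),\qquad E_{N+1,R}\equiv f_R .$$

The potential is $\frac\lambda4(|\varphi|^2-w^2)^2+\frac{\lambda_H}4(|H|^2-v^2)^2$, with $\lambda_H\le\lambda$. Conditions (4) hold. Choose $M_0=(y+\sqrt{2\lambda})\,w$. The heavy fermions have masses at least $M_0-yw$, so $M_{\rm new}=\sqrt{2\lambda}\,w$.

Put $t=yw/M_0$. The mass matrix is bidiagonal, with diagonal entries $d_1=yv$ and $d_k=yw$ for $k>1$. Its inverse has entries $(-t)^{k-j}/d_k$ for $j\ge k$. They decrease geometrically away from the corner entry, of modulus $t^{-N}/(yv)$. Hence

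$$(1-t^2)\,yv\,t^N\le m_f\le yv\,t^N .$$

For the same reason, the two chiralities of the light state are exponentially localised at opposite ends of the chain. This gives $F_f=w/(N+O(1))$ and $|a_f|=1+O(v^2/w^2)$. As $N\to\infty$,

$$\frac{M_{\rm new}}{F_f\,\ln(yv/m_f)}\ \longrightarrow\ \frac{\sqrt{2\lambda}}{\ln\big(1+\sqrt{2\lambda}/y\big)}\ >\ y . \tag{29}$$

Neither the power of the logarithm nor the unit coefficient of $y$ in (3) can therefore be lowered.

### 5.2 A chain of Higgs doublets

As in Ref. [14], take doublets $H_0,\dots,H_N$. Only $H_N$ couples to $f$, with Yukawa coupling $y$. Let

$$V=\frac\lambda4(|\varphi|^2-w^2)^2+\frac{\lambda_H}4(|H_0|^2-v_0^2)^2+\frac12\sum_{k=1}^N\big|M_0H_k-\sqrt\lambda\,\varphi H_{k-1}\big|^2 ,$$

with $\lambda_H\le\lambda$ and $M_0=(1+\sqrt2)\sqrt\lambda\,w$. Conditions (4) again hold. The vacuum has $\langle H_k\rangle=v_0(1+\sqrt2)^{-k}$, so that

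$$m_f=yv_0\,(1+\sqrt2)^{-N},\qquad F_f=\frac{w+O(v)}{N+O(1)}\ .$$

Consider the neutral fluctuations with $\delta H_0=\delta\varphi_2=0$, a subspace of codimension three. On it, linearising the squares in $V$ and using the triangle inequality gives

$$\|\chi\|_{\mathcal H}\ge(\sqrt{2\lambda}\,w-\sqrt\lambda\,v)\,|\chi| .$$

By the min–max principle, only the two Goldstone bosons and one Higgs boson can be lighter than this mass. For large $N$ and $w/v$, the ratio on the left of (29) is thus at least about

$$\frac{\sqrt{2\lambda}}{\ln(1+\sqrt2)}>1.6\,\sqrt\lambda\ . \tag{30}$$

Since $y+3\sqrt\lambda<3\max(y,\,1.6\sqrt\lambda)$, the full coefficient in (3) is within a factor of three of the best possible one, for all $y$ and $\lambda$.

## 6. Invisible $U$ bosons, and parity violation

Table 1 compares the two bounds. The value of $F_e$ is of the order required by stellar cooling for a very light $U$ [8].

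*Table 1. The scale (2) and the mass bound (10), in units of $F_f$.*

| | $F_f$ | Eq. (2) | Eq. (10), $y=\sqrt\lambda=1$ | Eq. (10), $y=\sqrt\lambda=0.4$ |
|---|---|---|---|---|
| electron | $10^{10}$ GeV | 410 | 162 | 62 |
| Dirac neutrino, 0.05 eV | 100 GeV | 365 | 275 | 107 |

For large couplings or small logarithms, (2) can be the smaller number. It remains an estimate of where an effective theory fails, whereas (10) bounds the mass of a neutral scalar or of a fermion with specified quantum numbers.

The theorem can also be read in the other direction. The strength of the $U$ interactions is measured in Ref. [1] by $r=v/F$. For flavour-diagonal $U$ couplings and $|a_f|=1$, case (b) gives

$$r_f\equiv\frac v{F_f}\ \le\ (3y+4\sqrt\lambda)\ \frac vM\,\Big[\ln\frac{yv}{m_f}+10\Big]. \tag{31}$$

A sufficiently heavy spectrum therefore always suppresses the axial couplings, and no choice of charges can undo this.

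The same inequality limits parity violation at low momentum transfer [1,15]. Let $g_V^q$ be the vector coupling of the $U$ to a quark. We normalise $c_{1q}$ as the coefficient of $(G_F/\sqrt2)\,\bar q\gamma^\mu q\ \bar e\gamma_\mu\gamma_5e$. The axial coupling of the electron has magnitude $m_U/2F_e$, and $G_F/\sqrt2=1/2v^2$. The exchange of a $U$ at spacelike $q^2$ then gives

$$|\delta c_{1q}|=r_e\,|g_V^q|\ \frac{v\,m_U}{|q^2|+m_U^2}\ \le\ r_e\,|g_V^q|\ \frac v{2\sqrt{|q^2|}}\ . \tag{32}$$

A deviation attributed to a light $U$, combined with an upper limit on $g_V^q$, gives an upper limit on $F_e$. By (10), it then gives an upper limit on the mass of another new particle.

## 7. Conclusion

At fixed dimensionless couplings, a light $U$ boson with axial couplings must be accompanied by another new particle whose mass exceeds $F_f$ by at most one logarithm, unless that particle is already near the electroweak scale. The constants do not depend on the number of fields, their charges or the dimensionful parameters. Chains of fermions or doublets attain this behaviour, so the $\ln^{3/2}$ growth allowed by unitarity is never realised in this class of theories.

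Both the theorem and the examples are tree-level statements. We have not estimated loop corrections, which in the examples grow with the length of the chain. Metastable vacua, larger gauge groups and strongly coupled completions are not covered. The best coefficient of $\sqrt\lambda$ in (3) lies between $1.6$ and $3$, and remains to be found.
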